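\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A power saving for the Dirac spectrum]{A power saving in the spectral convergence of the Dirac operator on typical hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Dirac eigenvalues on Weil--Petersson random surfaces of genus $g$ with $k$ cusps. When $k\le g^{1-\alpha}$, the spectral density converges to that of the hyperbolic plane with an error $g^{-c}$, for all nontrivial spin structures outside a proportion $\exp(-g^{1-\epsilon})$. The proof is a switching argument based on Fenchel--Nielsen twists. For every nontrivial spin structure we obtain an error $1/\log(g/(k+1))$ in the optimal range $k=o(g)$. Monk and Stan had obtained roughly $1/\sqrt{\log g}$ for $k=o(\sqrt g)$.
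\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and motivation}
Let $X$ be a hyperbolic surface of genus $g$ with $k$ cusps, and write $|E|$ for the area of a set $E$. A spin structure $\eps$ on $X$ is \emph{nontrivial} if it is nontrivial along each cusp. The Dirac operator $D$ then has discrete spectrum \cite{Bar}. As in \cite{MS}, let $N_{(X,\eps)}(a,b)$ be one quarter of the number of eigenvalues of $|D|$ in $[a,b]$. We study the remainder in
\[
\frac{N_{(X,\eps)}(a,b)}{|X|}=\frac1{4\pi}\int_a^b\lambda\coth(\pi\lambda)\,d\lambda+R(X,\eps,a,b),\qquad 0\le a\le b,
\]
when $X$ is sampled with the Weil--Petersson probability measure $\PP_{g,k}$.

Monk and Stan \cite{MS}, following work on the Laplacian \cite{Monk,LMS}, treated the case $k=o(\sqrt g)$. They showed that with high probability, for every nontrivial $\eps$,
\[
-C\frac{b+1}{\sqrt{\log g}}\le R(X,\eps,a,b)\le C\frac{b+1}{\sqrt{\log g}}\Big(1+\sqrt{\log\big(2+(b-a)\sqrt{\log g}\big)}\Big).
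\]
We know of no later improvement for the Dirac operator. For the Laplacian, the polynomial method has given spectral gaps in this model, with up to $o(\sqrt g)$ cusps \cite{HMT,HHMTWZ,Huang}. Kim and Tao \cite{KT} used it to prove a Weyl law with a power saving for random covers of a closed surface, and they announce an adaptation to the Weil--Petersson model.

\subsection{Spectral convergence of the Dirac operator}
Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, and
\[
Q:=\frac{g}{k+1}
\]
is assumed to exceed a large absolute constant. Our first result strengthens the theorem of \cite{MS} both in its error and in its range.

\begin{theorem}\label{thm:all}
With probability at least $1-CQ^{-1/4}$, for every nontrivial spin structure $\eps$ on $X$ and all $0\le a\le b$,
\[
|R(X,\eps,a,b)|\le C\,\frac{b+1}{\log Q}.
\]
\end{theorem}

This is the scale allowed by the injectivity radius at a typical point. Our main result goes below that scale.

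\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\log g\le\Lambda\le Q^{1/C}$. With probability at least $1-CQ^{-1/4}$, all nontrivial spin structures $\eps$ on $X$, apart from a proportion at most $\exp(-g\Lambda^{-C})$, satisfy
\[
|R(X,\eps,a,b)|\le C\,\frac{b+1}{\Lambda}\qquad\text{for all }0\le a\le b\le\Lambda .
\]
\end{theorem}

In particular, given $\alpha,\epsilon>0$, there is $\kappa>0$ such that for $k\le g^{1-\alpha}$ the remainder is $O((b+1)g^{-\kappa})$ up to energy $g^\kappa$, outside a proportion $\exp(-g^{1-\epsilon})$ of the spin structures. The proof uses no asymptotic expansion of volumes, which is why it reaches far beyond $k=\sqrt g$.

\subsection{Optimality and limitations}
The bound in Theorem \ref{thm:all} tends to zero when $k=o(g)$. No bound of the form $o(1)(b+1)$ holds outside this range.

\begin{proposition}\label{prop:cusps}
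For every $X$ and every nontrivial $\eps$, we have $\displaystyle\sup_{b\ge0}\frac{|R(X,\eps,0,b)|}{b+1}\ge \frac{ck}{|X|}$.
\end{proposition}

We do not prove a power saving for \emph{every} spin structure. There are $2^{2g}$ of them, and the exceptional proportion in Theorem \ref{thm:main} is not small enough to exclude them all. The constant $C$ is effective but large, and we do not determine the optimal exponent.

\subsection{Applications}
Taking $a=0$ gives Weyl laws that are uniform in the surface. Taking short intervals, and using $\lambda\coth(\pi\lambda)\asymp\lambda+1$, gives the following.

\begin{corollary}
In the setting of Theorem \ref{thm:all}, an eigenvalue $\lambda$ of $|D|$ has multiplicity $O(g(\lambda+1)/\log Q)$, and every interval of length $C/\log Q$ in $[0,\infty)$ contains an eigenvalue. In the setting of Theorem \ref{thm:main}, both statements hold in $[0,\Lambda]$ with $\Lambda$ in place of $\log Q$.
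\end{corollary}

\section{Preliminaries}

\subsection{Spin structures and the Dirac operator}
The operator $D$ is self-adjoint and has unit propagation speed. For a real function $\theta$, we have $D(\theta u)=\theta Du+\cl(d\theta)u$, where Clifford multiplication $\cl(d\theta)$ is skew-Hermitian of norm $|d\theta|$. Inner products are linear in the first variable. The nontrivial spin structures are the $2^{2g}$ structures that extend over the punctures, so they depend only on the underlying topological surface.

\subsection{The spectrum of Dirac operators}
The \emph{local spectral measure} $\mu_x(h)=\operatorname{tr}h(D)(x,x)$ is a positive measure on $\RR$, and it is even by chiral symmetry. Put $\mu_E=\int_E\mu_x\,dx$, so that $\mu_X$ counts the eigenvalues of $D$. For the Dirac operator $D_0$ of $\HH$, the local spectral measure is $d\nu=\frac1{2\pi}\lambda\coth(\pi\lambda)\,d\lambda$. Hence
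\begin{equation}\label{eq:R}
4|X|\,R(X,\eps,a,b)=(\mu_X-|X|\nu)\big([-b,-a]\cup[a,b]\big).
\end{equation}
Let $\check h(t)=\frac1{2\pi}\int h(\lambda)e^{it\lambda}d\lambda$. The trace formula of \cite{BS} and \cite[Theorem 13]{Stan} states that, for $\eps$ nontrivial and $h$ even with $\check h\in C_c^\infty(\RR)$,
\begin{equation}\label{eq:trace}
\mu_X(h)=|X|\nu(h)-2k\log(2)\,\check h(0)+\sum_\gamma\sum_{m\ge1}\frac{\eps(\gamma)^m\,\ell(\gamma)}{\sinh(m\ell(\gamma)/2)}\,\check h(m\ell(\gamma)).
\end{equation}
Here $\gamma$ runs over primitive oriented closed geodesics, and $\eps(\gamma)=\pm1$.

\subsection{Random hyperbolic surfaces}
Let $X^-(T)$ be the set of points of injectivity radius less than $T$, and put
\[
\mathcal S(X)=k+\sum_{\gamma\text{ primitive},\ \ell(\gamma)\le1}\big(1+\log(1/\ell(\gamma))\big).
\]
The next estimate is a first-moment bound of a standard kind. Much finer information on volumes with many cusps can be found in \cite{Wang}.

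\begin{proposition}\label{prop:thin}
The set $\mathcal A_{g,k}$ of surfaces such that $\mathcal S(X)+|X^-(\frac18\log Q)|\le Q^{-1/4}|X|$ has probability at least $1-CQ^{-1/4}$.
\end{proposition}

\begin{proof}
We use the following bounds on Weil--Petersson volumes, which are uniform in $g$ and $n$:
\begin{gather}
V_{g,n}(\ell_1,\dots,\ell_n)\le e^{\sum\ell_i/2}V_{g,n},\qquad V_{g,n+1}\asymp(2g-2+n)V_{g,n},\qquad V_{g,1}\le(Cg)^{2g-1},\label{eq:V1}\\
V_{g-1,n+4}+\sum_{g_1+g_2=g,\ I\sqcup J=\{1,\dots,n\}}V_{g_1,|I|+2}V_{g_2,|J|+2}\le V_{g,n+2}.\label{eq:V2}
\end{gather}
The first two are in \cite[Lemma 3.2]{Mir13} and the third follows from \cite[Theorem 1.2]{MZ}. Inequality \eqref{eq:V2} follows from recursion (Ia) and the bound $[\tau_1\tau_0^{n+1}]_{g,n+2}\le V_{g,n+2}$ in \cite{MZ}. Together they give $V_{g-1,n+2}\le CV_{g,n}$.

Put $\chi=2g-2+k$. A separating curve gives a splitting $(g_1,I),(g_2,J)$ of the genus and the cusps, which we order so that $2g_2-1+|J|\ge\chi/2$. Let $W=V_{g_1,|I|+1}V_{g_2,|J|+1}$. We claim that $\sum W\le C(k+1)V_{g,k}$.
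\begin{itemize}
\item We have $W\le C\chi^{-1}V_{g_1,|I|+1}V_{g_2,|J|+2}$. By \eqref{eq:V2} with $n=k-1$, the splittings where $I$ contains a given cusp contribute at most $C\chi^{-1}V_{g,k+1}\le CV_{g,k}$.
\item If $I=\emptyset$, then $V_{g_2,k+1}\le(C/\chi)^{2g_1-1}V_{g_2,k+2g_1}$, and so $W\le(Cg_1/\chi)^{2g_1-1}V_{g,k}$. For a small constant $c$, the terms with $g_1\le c\chi$ contribute at most $CV_{g,k}$.
\item If $I=\emptyset$ and $g_1>c\chi$, then $W\le C\chi^{-2}V_{g_1,2}V_{g_2,k+2}$. By \eqref{eq:V2} these terms contribute at most $CV_{g,k}$.
\end{itemize}
Mirzakhani's integration formula \cite{Mir07} now gives, for $F\ge0$,
\[
\EE\sum_{\gamma\text{ simple}}F(\ell(\gamma))\le C(k+1)\int_0^\infty F(\ell)\,\ell e^\ell\,d\ell .
\]
Primitive geodesics of length at most $1$ are simple, so $\EE\,\mathcal S\le C(k+1)$.

The shortest loop at a point of $X^-(T)$ is simple. It is therefore homotopic to a cusp or to a simple geodesic of length $\ell\le2T$. In the second case the distance $d$ from the point to the axis satisfies $\cosh d\,\sinh(\ell/2)\le\sinh T$, so this geodesic accounts for an area at most $4\sinh T$. A cusp accounts for at most $2\sinh T$. Thus $\EE|X^-(T)|\le C(k+1)e^{4T}$, and Markov's inequality concludes the proof.
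\end{proof}

\section{Plan of the proof and first estimates}

\subsection{The family of test functions}
We use a smooth substitute for the Beurling--Selberg functions \cite{Vaaler}.

\begin{lemma}\label{lem:test}
Let $T\ge1$ and let $\mathcal I\subset[-b,b]$ be a closed interval. There are functions $h_-\le\one_{\mathcal I}\le h_+$ with $\check h_\pm\in C_c^\infty(-T,T)$ such that
\[
\|\check h_\pm\|_\infty\le C(b+1),\qquad \nu(h_+-h_-)\le C(b+1)/T,
\]
and $|h_\pm(\zeta)|\le C_n(1+d(\operatorname{Re}\zeta,\mathcal I))^{-n}$ for all $n$ when $|\im\zeta|\le1/T$.
\end{lemma}

\begin{proof}
Fix an even $\psi\ge0$ of integral $1$ with $\check\psi\in C_c^\infty(-1,1)$. The tail $\tau(t)=\int_{|s|\ge|t|}\psi$ is positive, rapidly decaying and nonincreasing in $|t|$. Hence $\Psi=C\,\tau*\psi$ dominates $\tau$ for a suitable $C$. With $e$ running over the endpoints of $\mathcal I$, take
\[
h_\pm(\lambda)=\int_{\mathcal I}T\psi(T(\lambda-s))\,ds\pm\sum_e\Psi(T(\lambda-e)).
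\]
The integral differs from $\one_{\mathcal I}$ by at most $\sum_e\tau(T(\lambda-e))$. The other properties follow from the rapid decay of $\psi$ and $\Psi$ in horizontal strips.
\end{proof}

\subsection{Contribution of the thin part}
The following estimate is deterministic. Its use of finite propagation speed is classical, as in \cite{Berard}.

\begin{lemma}\label{lem:thin}
Let $T\ge1$, $E=X\setminus X^-(T)$, and let $\mathcal I\subset[-b,b]$ be a closed interval. For every nontrivial $\eps$,
\begin{align*}
\big|\mu_E(\mathcal I)-|E|\nu(\mathcal I)\big|&\le C(b+1)|X|/T,\\
\big|\mu_{X^-(T)}(\mathcal I)-|X^-(T)|\nu(\mathcal I)\big|&\le C(b+1)\big(|X^-(T)|+\mathcal S(X)\big).
\end{align*}
\end{lemma}

\begin{proof}
If $\check h$ is supported in $(-T,T)$ and $x\in E$, then $\mu_x(h)=\nu(h)$. Lemma \ref{lem:test} and the positivity of $\mu_E$ give the first bound. If $\check h$ is supported in $(-1,1)$, then \eqref{eq:trace}, applied to the even part of $h$, gives $|\mu_X(h)-|X|\nu(h)|\le C\mathcal S(X)\|\check h\|_\infty$. Subtract the identity $\mu_E(h)=|E|\nu(h)$, and apply Lemma \ref{lem:test} with parameter $1$ to the positive measure $\mu_{X^-(T)}$.
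\end{proof}

\subsection{Plan of the proof}
Lemma \ref{lem:thin} suffices for Theorem \ref{thm:all}. For Theorem \ref{thm:main} we compare the resolvents of $X$ and $\HH$ at distance $1/\Lambda$ from the spectrum.
\begin{itemize}
\item In Section \ref{s:det} we show that the two resolvents are locally close, provided that a wave emitted on one side of a typical geodesic segment does not come back on the other side.
\item In Section \ref{s:prob} we show that, if this fails, a half twist along a long simple geodesic produces a surface whose resolvent is large between distant points of that geodesic. Such geodesics are rare on every surface, and twisting preserves the Weil--Petersson measure.
\end{itemize}
The strategy is inspired by the switching and local resampling arguments for random regular graphs \cite{BHY}. The energy estimate in Section \ref{s:det} plays the role of the contraction estimates for Green functions on trees \cite{FHS}.

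\subsection{Parameters and resolvent estimates}
From here to the end of Section \ref{s:prob}, $\Lambda\ge\log g$ is a large integer, so that $|X|\le Ce^\Lambda$. We fix
\[
z=\lambda+i\eta,\quad \eta=1/\Lambda,\quad|\lambda|\le2\Lambda,\qquad P=D-z,\quad G=P^{-1},\quad G_0=(D_0-z)^{-1}.
\]
The letter $K$ stands for a power $\Lambda^C$ and may change from line to line. We set
\[
\delta=\Lambda^{-A},\qquad \sigma=\Lambda^3,\qquad L=\delta^{-2},\qquad r=3\log(1/\delta),\qquad\rho=22\log(1/\delta).
\]
The finitely many exponents hidden in $K$ do not depend on $A$. We fix $A$ so large that always $K\le\delta^{-1/100}$, and then take $\Lambda$ large in terms of $A$. We call $X$ \emph{regular} if $|X^-(300\rho)|\le\delta^4|X|$.

Write $X=\Gamma\backslash\HH$ and lift the kernel $G(x,y)$ to $\HH\times\HH$. For $f$ compactly supported in $\HH$, $Gf$ is then the lift of the resolvent applied to the periodisation of $f$. If $U\subset\HH$ embeds in $X$, then $G$ has norm at most $\Lambda$ on $L^2(U)$, and $PGf=f$ in $U$ for $f\in L^2(U)$.

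Let $0<\beta\le1$. Two points $x,y\in X\setminus X^-(10)$ are \emph{$\beta$-linked} if $x=y$ or $\max(|G(x,y)|,|G(y,x)|)>\beta$. Part (a) below is a form of the Ward identity.

\begin{lemma}\label{lem:ward}
\begin{enumerate}
\item[(a)] If $\inj(x)\ge1$, then $\int_{d(x,y)\ge1}(|G(x,y)|^2+|G(y,x)|^2)\,dy\le K$, the integral being over $X$.
\item[(b)] The points that are $\beta$-linked to some point of a given unit ball can be covered by $K\beta^{-2}$ unit balls.
\item[(c)] If $d(x,y)\ge2$ in $\HH$, then $|G_0(x,y)|^2\le Ke^{-(1+\eta)d(x,y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By interior elliptic estimates, a solution of $Pu=0$ or $P^*u=0$ in an embedded unit ball satisfies $|u(x)|\le K\|u\|_{L^2(B(x,1))}$ at the centre. So $|Gf(x)|+|G^*f(x)|\le K\|f\|$ when $f$ vanishes on $B(x,1)$, and (a) follows by duality.

For (b), let $x_0$ be the centre of the ball, and take a maximal $1$-separated family of linked points $y_i$ outside $B(x_0,10)$. The interior estimate in both variables gives
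\[
\beta^2\le K\iint_{B(x_0,2)\times B(y_i,1)}\big(|G(x,y)|^2+|G(y,x)|^2\big).
\]
Sum over $i$ and use (a).

For (c), put $w=e^{-\eta d(x,\cdot)/2}$. Since $|dw|\le\eta w/2$, we have $\|wG_0f\|\le2\Lambda\|wf\|$. As in (a), this gives $\int_{d(x,y)\ge1}|G_0(x,y)|^2e^{\eta d(x,y)}dy\le K$. The norm $|G_0(x,y)|$ depends only on $d(x,y)$, so the interior estimate yields the pointwise bound.
\end{proof}

\begin{lemma}\label{lem:spread}
If $\inj(y)\ge T\ge1$ and $d\ge T$, then a ball of radius $d$ in $\HH$ contains at most $Ce^{d-T}$ lifts of $y$. Consequently, a uniform point on a circle of radius $d$ projects into a given unit ball of $X$, and outside $X^-(T)$, with probability at most $Ce^{-T}$.
\end{lemma}

\begin{proof}
Move each lift towards the centre $x$ of the ball by a distance $T-1$, stopping if it reaches $x$. The unit balls around the resulting points are disjoint and lie in $B(x,d-T+2)$. For the second claim, note that a ball of bounded radius covers a proportion at most $Ce^{-d}$ of the circle.
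\end{proof}

A \emph{random covering map} $\HH\to X$ is one that sends a fixed unit vector to a vector with the normalised Liouville distribution. Changing the covering map conjugates $\Gamma$.

\begin{lemma}\label{lem:place}
Let $X$ be regular and let $U\subset\HH$ be covered by $n\le CL$ unit balls. For a random covering map, with probability at least $1-C\delta^2$, distinct $\Gamma$-translates of $U$ are at least $140\rho$ apart. If $n\le K$, then with probability at least $1-K\delta$ we also have $|G(x,y)|\le\delta$ for all $x,y\in U$ with $d(x,y)\ge r$.
\end{lemma}

\begin{proof}
Except with probability $n\delta^4$, all centres $x_i$ project outside $X^-(300\rho)$. Given the image of $x_i$, the point $x_j$ is uniform on a circle around it. If $d(x_i,\gamma x_j)\le141\rho$ for some $\gamma\ne1$, then $d(x_i,x_j)\ge300\rho$. By Lemma \ref{lem:spread} this event has probability at most $Ce^{141\rho-300\rho}$. If $d(x_i,x_j)\ge r-2$, Lemmas \ref{lem:ward}(b) and \ref{lem:spread} show that the two balls contain $\delta$-linked points with probability at most $K\delta^{-2}e^{-r}=K\delta$. Sum over $i$ and $j$.
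\end{proof}

\section{Bound of the resolvent term}\label{s:det}

The quantity to be bounded is
\[
\Theta(X,\eps)=\int_{X\setminus X^-(10)}\big\|\one_{B(x,1)}(G-G_0)\one_{B(x,1)}\big\|\,dx,
\]
where $B(x,1)$ is identified with a ball of $\HH$ and the norm is the operator norm on $L^2$.

\subsection{Separating vectors}
Fix a smooth $\vartheta:\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $v\in T^1\HH$, let $\xi_v$ be the geodesic it generates. Let $(s_v,t_v)$ be the Fermi coordinates, with $t_v>0$ on the left. Put
\[
\theta_v=\vartheta(t_v),\qquad\Omega_v=\{|s_v|\le\sigma,\ |t_v|\le r+2\},\qquad\Sigma_v=\{|s_v|\le2\sigma,\ |t_v|\le2\}.
\]
We call $v$ \emph{separating} if, for every $f\in L^2(\Omega_v)$, the spinor $u=Gf$ satisfies
\begin{equation}\label{eq:sep}
\big\|G\big(\theta_vf+\one_{\Sigma_v}\cl(d\theta_v)u\big)-\theta_vu\big\|_{L^2(\Sigma_v)}\le\delta\|f\|.
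\end{equation}
The source in \eqref{eq:sep} is a truncation of $P(\theta_vu)$. The property depends only on the image of $v$ in $T^1X$.

\begin{proposition}\label{prop:det}
If $X$ is regular and the non-separating vectors have normalised Liouville measure at most $\delta$, then $\Theta(X,\eps)\le\delta^{1/3}|X|$.
\end{proposition}

The rest of this section proves the proposition.

\subsection{A tree of half-planes}
Use the disc model with centre $o$. Consider the tree whose root is $\emptyset$ and whose nodes of generation $n\ge1$ are the $2^{n+9}$ dyadic arcs of the circle. For an arc $I$, let $H_I$ be the half-plane bounded at infinity by $I$, and let $o_I$ be its closest point to $o$. Let $v_I$ be the unit vector tangent to $\partial H_I$ at $o_I$ with $H_I$ on its left. We write $t_I,\theta_I,\Sigma_I$ for the objects attached to $v_I$, and put $H_\emptyset=\HH$, $o_\emptyset=o$.

The letter $J$ always denotes a child of $I$. For $I\neq\emptyset$ of generation $n$ we have $5\le d(o,o_I)=n\log2+O(1)$, and always $d(o_I,o_J)\le C$.

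The set $H_I\setminus\bigcup_JH_J$ is an ideal polygon. Let $U_I$ be the set of points within distance $3$ of this polygon and within distance $3\sigma$ of $o_I$. It is covered by $K$ unit balls and contains each $\Sigma_J$. Call $I$ \emph{good} if
\begin{enumerate}
\item[(i)] $U_I$ embeds in $X$;
\item[(ii)] $|G(x,y)|\le\delta$ for all $x,y\in U_I$ with $d(x,y)\ge r$;
\item[(iii)] each $v_J$ is separating.
\end{enumerate}
Let $\beta_n$ be the proportion of nodes of generation $n$ that are not good. For a random covering map, Lemma \ref{lem:place} and our hypothesis give $\EE\beta_n\le K\delta$. We will show that, if the root is good,
\begin{equation}\label{eq:goal}
\big\|\one_{B(o,1)}(G-G_0)\one_{B(o,1)}\big\|\le K\Big(\delta+\sum_{n\le\Lambda^2}\beta_n^{1/2}\Big).
\end{equation}
If the root is not good and $\inj(o)\ge10$, then \eqref{eq:goal} is trivial since $\beta_0=1$. Averaging gives $\Theta\le K\delta^{1/2}|X|$, which proves the proposition.

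\subsection{Propagation along the tree}
Call a node \emph{active} if its generation is less than $\Lambda^2$ and if it and all its ancestors are good. A child of an active node that is not itself active is \emph{terminal}. Put $B_\emptyset=B(o,1)$, and $B_I=B(o_I,n\Lambda)$ in generation $n\ge1$. Then $B_J$ contains the $r$-neighbourhood of $B_I$.

Fix $f,q\in L^2(B_\emptyset)$ of norm $1$. Starting from $f_\emptyset=f$, define for $I$ active
\[
u_I=Gf_I,\qquad f_J=\theta_Jf_I+\one_{B_J}\cl(d\theta_J)u_I .
\]
We also put $u_J=Gf_J$ when $J$ is terminal. For $I\ne\emptyset$ we have $t_J\le t_I$ on $H_J$. By induction, $f_J$ is therefore supported in $B_J\cap\{1\le t_J\le2\}\subset\Sigma_J\cap U_J$. Also $\|f_J\|\le K\|f_I\|$. By (ii),
\begin{equation}\label{eq:far}
|u_I|\le K\delta\|f_I\|\quad\text{on the part of $U_I$ at distance at least $r$ from $B_I$.}
\end{equation}

\begin{lemma}\label{lem:child}
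If $I$ is active, then $\|u_J-\theta_Ju_I\|_{L^2(\Sigma_J)}\le K\delta\|f_I\|$.
\end{lemma}

\begin{proof}
Write $f_I=f'+f''$, with $f'$ the restriction to $\{|t_J|\le r+2\}$. Then $f'\in L^2(\Omega_{v_J})$, and $f''$ is supported in $\{t_J<-r-2\}$. Hence $\theta_Jf''=0$, and $|Gf''|\le K\delta\|f_I\|$ on $\Sigma_J$ by (ii). Together with \eqref{eq:far}, this shows that $f_J$ differs from $\theta_Jf'+\one_{\Sigma_J}\cl(d\theta_J)Gf'$ by $O(K\delta\|f_I\|)$ in $L^2(U_I)$. Apply $G$, and use (i) and \eqref{eq:sep}.
\end{proof}

Let $I$ be active. Let $m_I$ be the sum of $\|f_I\|$ and the corresponding norm for the parent of $I$, if there is one. Choose cutoffs $\chi$ and $\kappa$ with values in $[0,1]$ and bounded gradient, as follows. The function $\chi$ equals $1$ on $B(o_I,3\sigma/2)$ and vanishes outside $B(o_I,3\sigma/2+1)$. The function $\kappa$ equals $1$ on $H_I$ and vanishes where $t_I\le-1$; at the root, $\kappa=1$.

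The $\theta_J$ have disjoint supports inside $H_I$. So for $p=1,2$ the function
\[
\zeta_p=\chi\Big(\kappa-\sum_J\theta_J^p\Big)
\]
is nonnegative and supported in $U_I$. We claim that
\begin{equation}\label{eq:key}
\zeta_pf_I+\frac1p\cl(d\zeta_p)u_I=f_I-\sum_J\theta_J^{p-1}f_J+O(K\delta m_I)\qquad\text{in }L^2(U_I).
\end{equation}
Indeed, $\chi\kappa=1$ on the support of $f_I$. The term containing $d\chi$ is small by \eqref{eq:far}, and so is the error made in replacing $\chi\,d\theta_J$ by $\one_{B_J}d\theta_J$. The term containing $\chi\,d\kappa$ is supported in the part of $\Sigma_I$ where $\theta_I=0$. It is small by Lemma \ref{lem:child} applied to the parent of $I$.

\subsection{Energy estimate}
Put $e_I=-\im\langle f_I,u_I\rangle=\eta\|u_I\|_{L^2(X)}^2$. For a compactly supported real function $\zeta$, the symmetry of $D$ gives
\[
\im\big\langle\zeta Pu+\tfrac12\cl(d\zeta)u,\,u\big\rangle=-\eta\int\zeta|u|^2 .
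\]
Apply this to $\zeta_2\ge0$ and $u_I$. By \eqref{eq:key} and Lemma \ref{lem:child},
\[
\sum_Je_J\le e_I+K\delta m_I^2.
\]
Let $E_n=\sum e_I$ and $F_n=(\sum\|f_I\|^2)^{1/2}$, the sums being over active and terminal nodes of generation $n$, and let $F_{-1}=0$. The last inequality, the definition of $f_J$ and the disjointness of the supports of the $\theta_J$ give
\[
E_{n+1}\le E_n+K\delta(F_n^2+F_{n-1}^2),\qquad F_{n+1}\le F_n+KE_n^{1/2}.
\]
Moreover $E_0\le\Lambda$ and $F_0=1$. As long as $E_n\le2\Lambda$, the second inequality bounds $F_n$ by a fixed power of $\Lambda$, and the first then increases $E_n$ by at most $K\delta$ per step. By induction,
\begin{equation}\label{eq:energy}
E_n\le2\Lambda,\qquad F_n\le K\qquad\text{for all }n\le\Lambda^2.
\end{equation}

\subsection{Comparison with the plane}
Let $\phi=G_0^*q$ and $a_I=\langle f_I,\phi\rangle$. Lemma \ref{lem:ward}(c) and the bound $\|\phi\|\le\Lambda$ give, in generation $n$,
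\begin{equation}\label{eq:phi}
\|\phi\|_{L^2(U_I)}^2\le K2^{-(1+\eta)n}.
\end{equation}
For $p=1$, the left side of \eqref{eq:key} is $P(\zeta_1u_I)$. Its inner product with $\phi$ is $\langle\zeta_1u_I,q\rangle$. This equals $\langle Gf,q\rangle$ at the root and $0$ at every other node. Also $a_\emptyset=\langle G_0f,q\rangle$. Summing over active nodes, the terms $a_I$ telescope, and we obtain
\[
\big|\langle(G-G_0)f,q\rangle\big|\le\sum_{I\text{ terminal}}|a_I|+K\delta\sum_{I\text{ active}}m_I\|\phi\|_{L^2(U_I)}.
\]
In each generation, apply the Cauchy--Schwarz inequality with \eqref{eq:energy} and \eqref{eq:phi}. The active nodes contribute at most $K\delta$. The terminal nodes of generation $n<\Lambda^2$ are not good, so they contribute at most $K\beta_n^{1/2}$. Those of generation $\Lambda^2$ contribute at most $K2^{-\Lambda/2}\le\delta$. This proves \eqref{eq:goal} and Proposition \ref{prop:det}. \qed

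\section{Probabilistic resolvent estimate}\label{s:prob}

\subsection{Twisting along a wide geodesic}
A simple closed geodesic $\gamma$ is \emph{wide} if $20\sigma\le\ell(\gamma)\le3L$ and its $\rho$-neighbourhood is an embedded collar. On this collar we use Fermi coordinates $(s,t)$, and we measure distances between times $s$ in $\RR/\ell(\gamma)\mathbb Z$. The injectivity radius at $(s,t)$ is at least $\rho-|t|$.

A time $s$ is \emph{exposed} if some point $(s,t)$ is $\delta^5$-linked to a point $(s',t')$, where $|t|,|t'|\le r+3$ and $|s-s'|\ge\rho$. We say that $\gamma$ \emph{follows} a unit vector $v$ at time $s$ if, for suitable lifts, $d(\gamma(s+s'),\xi_v(s'))\le1/10$ for all $|s'|\le5\sigma$.

Let $X^\gamma$ be the surface obtained by a left twist of length $\ell(\gamma)/2$ along $\gamma$. The spin structure $\eps$ is carried to $X^\gamma$ by the marking. The surfaces $X\setminus\gamma$ and $X^\gamma\setminus\gamma$ are then identified, together with their spinor bundles and Dirac operators, and $\gamma$ is wide in $X^\gamma$. We parametrise $\gamma$ in $X^\gamma$ so that the new time coordinate is $s'=s$ for $t>0$ and $s'=s+\ell(\gamma)/2$ for $t<0$. We write $G'$ for the resolvent of $X^\gamma$.

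\begin{lemma}\label{lem:twist}
Let $\gamma$ be wide and follow $v$ at time $0$. Suppose that no time within $4\sigma$ of $0$ is exposed in $X$, and that no time within $4\sigma$ of $0$ or $\ell(\gamma)/2$ is exposed in $X^\gamma$. Then $v$ is separating in $X$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $K\delta^2$ in $L^2$, and let $\mathcal C=\{|t|\le3\}$. Consider a source of norm at most $K$, supported where $|t|\le r+3$ and over an interval of $O(\sigma)$ unexposed times. Its $L^1$ norm is at most $Ke^{r/2}$. On the part of $\mathcal C$ whose times are at distance at least $\rho$ from this interval, its image under the resolvent has $L^2$ norm at most $K\delta^5e^{r/2}L^{1/2}$. So it is $\approx0$ there.

Let $f\in L^2(\Omega_v)$ have norm $1$, and let $u=Gf$. The support of $f$ lies in $\{|s|\le\sigma+r+3,\ |t|\le r+3\}$, so
\begin{equation}\label{eq:ufar}
u\approx0\quad\text{on }\mathcal C\cap\{|s|\ge3\sigma/2\}.
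\end{equation}
Choose a function $\hat\theta$ on $X$ with bounded gradient which vanishes for $|t|\le0.9$, equals $1$ outside $\{|t|\le2.1\}$, and equals $\vartheta(|t_v|)$ on the part of the collar where $|s|\le3\sigma$. Put $\hat u=\hat\theta u$. By \eqref{eq:ufar},
\[
P\hat u\approx f^++f^-,\qquad\text{where }f^\pm=\vartheta(\pm t_v)f+\one_{\Sigma_v}\cl\big(d\,\vartheta(\pm t_v)\big)u .
\]
The source $f^\pm$ is supported in $\{|s|\le2\sigma+3,\ 0.9\le\pm t\le r+3\}$, and $f^+$ is the source in \eqref{eq:sep}.

Since $\hat u$ and $f^\pm$ vanish near $\gamma$, we may regard them as spinors on $X^\gamma$. There $\hat u\approx u^++u^-$, with $u^\pm=G'f^\pm$. On $X^\gamma$ the source $f^+$ lies near $s'=0$, while $f^-$ lies near $s'=\ell(\gamma)/2$. Therefore
\[
u^+\approx0\ \text{ on }\mathcal C\cap\{|s'|\ge3\sigma\},\qquad u^-\approx0\ \text{ on }\mathcal C\cap\{|s'|\le3\sigma\}.
\]
On the second set we thus have $u^+\approx\hat u$. On its half $t<0$ we have $|s|\ge7\sigma$, so $\hat u\approx0$ there by \eqref{eq:ufar}. We conclude that
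\[
u^+\approx\one_{\{t>0,\ |s|\le3\sigma\}}\,\hat u\qquad\text{on all of }\mathcal C .
\]
In particular $u^+\approx0$ on $\{|t|\le0.9\}$. The spinor $\tilde u=\vartheta(4d(\cdot,\gamma))u^+$ vanishes near $\gamma$, so we may regard it as a spinor on $X$. It satisfies $\tilde u\approx u^+$ and $P\tilde u\approx f^+$. Hence $Gf^+\approx u^+\approx\theta_vu$ on $\Sigma_v$. As $K\delta^2\le\delta$, this is \eqref{eq:sep}.
\end{proof}

\subsection{Bound on the number of exposed geodesics}
Let $\mathcal N$ be a maximal $1$-separated subset of $X\setminus X^-(1)$, so that $\#\mathcal N\le C|X|$.

\begin{lemma}\label{lem:returns}
Let $T\ge10$, $j\le4L$ and $p\in\HH$. Suppose given sets $F(x)\subset X$ whose union, for $x$ in any unit ball, can be covered by $H$ unit balls. Consider geodesic segments $\omega$ of length at most $j$ that start within distance $1$ of $p$ and project outside $X^-(T)$. Suppose that $\omega$ has $m$ times $s_i$, pairwise at least $T$ apart, such that in $X$
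\[
\omega(s_i)\in F(\omega(s))\qquad\text{for some }0\le s\le s_i-T .
\]
The endpoints in $\HH$ of all such segments can be covered by $Ce^j(CL^2He^{-T})^m$ unit balls.
\end{lemma}

\begin{proof}
Record the integer parts of the $s_i$, for which there are at most $(CL)^m$ choices. Then record, in chronological order, the nearest points of a fixed $1$-net of $\HH$ to the points $\omega(s_i-T)$, $\omega(s_i)$ and to the endpoint. An unconstrained step of length $d$ has at most $Ce^d$ outcomes, and these steps have total length at most $j-mT$.

Once $\omega(s_i-T)$ is recorded, $\omega([0,s_i-T])$ is known up to a bounded distance, by convexity. So the projection of $\omega(s_i)$ lies in one of $CLH$ known unit balls. By Lemma \ref{lem:spread}, each of them that is not contained in $X^-(T)$ has $O(1)$ lifts within distance $T+C$ of the last recorded point. This step therefore has at most $CLH$ outcomes. Multiplying these bounds proves the lemma.
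\end{proof}

Let $\mathcal E(X,\eps)$ be the set of wide geodesics that have $2\Lambda$ exposed times pairwise at least $\rho$ apart.

\begin{lemma}\label{lem:upper}
For every $(X,\eps)$, we have $\sum_{\gamma\in\mathcal E(X,\eps)}e^{-\ell(\gamma)}\le\delta^{\Lambda/2}$.
\end{lemma}

\begin{proof}
Cut $\gamma$ at a point, which lies within distance $1$ of some $p\in\mathcal N$. For one of the two orientations, at least $\Lambda$ of the exposed times are linked to earlier times. We apply Lemma \ref{lem:returns} with $T=\rho$ and $m=\Lambda$. For $F(x)$ we take the $(r+3)$-neighbourhood of the set of points that are $\delta^5$-linked to a point within distance $r+3$ of $x$. By Lemma \ref{lem:ward}(b) we may take $H=Ke^{2r}\delta^{-10}=K\delta^{-16}$, and then $CL^2He^{-\rho}\le\delta$.

Given a lift of $p$, the endpoint of the lifted geodesic determines $\gamma$ up to $O(1)$ choices. So at most $C|X|e^j\delta^\Lambda$ elements of $\mathcal E$ have length in $(j-1,j]$. The sum is at most $CL|X|\delta^\Lambda$, and $|X|\le Ce^\Lambda$.
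\end{proof}

\subsection{Construction of wide geodesics}

\begin{lemma}\label{lem:lower}
Let $X$ be regular, and let $\mathcal B\subset T^1X$ have normalised measure at least $\delta$. Let $\mathcal W$ be the set of wide geodesics which, for some orientation, follow elements of $\mathcal B$ at $6\Lambda$ times pairwise at least $10\sigma$ apart. Then $\sum_{\gamma\in\mathcal W}e^{-\ell(\gamma)}\ge\delta^{460}$.
\end{lemma}

\begin{proof}
\emph{Step 1: many segments.} Let $\xi$ be a Liouville-random geodesic segment of length $L$. The proportion of time that its tangent vector spends in $\mathcal B$ has mean at least $\delta$. It is therefore at least $\delta/2$ with probability at least $\delta/2$. By Lemma \ref{lem:place}, with probability at least $\delta/4$ this holds and the lifts of $\xi$ are also pairwise $140\rho$ apart. On this event we mark at least $\delta L/K$ times in $[10\sigma,L-10\sigma]$, pairwise $12\sigma$ apart, at which the tangent vector is in $\mathcal B$.

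Move the two endpoints to nearest points of $\mathcal N$ and straighten. We get a geodesic segment $\omega$ of length $L+O(1)$ whose lifts are pairwise $100\rho$ apart. It is within $Ce^{-\sigma}$ of $\xi$ on $[\sigma,L-\sigma]$, and it inherits the marked times. Call the segments obtained in this way \emph{admissible}.

A given $\omega$ arises with probability at most $Ce^{-L}/|X|$. So there are at least $c\delta|X|e^L$ admissible segments. By the Cauchy--Schwarz inequality, at least $c\delta^2e^{2L}$ pairs $(\omega,\omega')$ of them have the same initial point and the same final point.

\emph{Step 2: few encounters.} An \emph{encounter} is a time $s$ with $d(\omega(s),\omega')\le10\rho$ in $X$. Fix $\omega'$, for which there are at most $C|X|e^L$ choices. Apply Lemma \ref{lem:returns} with $T=20\rho$, with $F$ the $10\rho$-neighbourhood of $\omega'$, and with $H=CLe^{10\rho}$. It shows that at most $Ce^L\delta^\Lambda$ segments $\omega$ have $\Lambda$ encounters that are $T$-separated and at least $T$.

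As $C|X|\delta^\Lambda$ is much smaller than $\delta^2$, at least $c\delta^2e^{2L}$ pairs remain for which the encounters are covered by $\Lambda$ intervals of length $T$. Both ends of $\omega$ are encounters. Hence some component $(s_1,s_2)$ of the set of non-encounters contains at least $6\Lambda+2$ marked times.

\emph{Step 3: closing up.} For $i=1,2$, join $\omega(s_i)$ to $\omega'$ by a shortest arc. It has length $10\rho$, and we call its other end $\omega'(s_i')$. These two arcs, together with $\omega([s_1,s_2])$ and the part of $\omega'$ between $s_1'$ and $s_2'$, form a closed curve $\alpha$.

The points $\omega(s_1)$ and $\omega(s_2)$ are at least $100\rho$ apart in $X$, so $|s_1'-s_2'|\ge80\rho$. By the first variation formula and the minimality of the two arcs, the four angles of $\alpha$ are at least $\pi/2$. A broken geodesic in $\HH$ with long sides and such angles stays within a bounded distance of a geodesic. So a lift $\tilde\alpha$ is within distance $C$ of the axis of the corresponding element $\gamma\in\Gamma$, and
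\begin{equation}\label{eq:len}
20\sigma\le\ell(\gamma)\le(s_2-s_1)+|s_2'-s_1'|+20\rho\le3L .
\end{equation}
This axis is within $Ce^{-\sigma}$ of $\omega$ on $[s_1+\sigma,s_2-\sigma]$. After dropping the first and last marked times, we see that $\gamma$ follows elements of $\mathcal B$ as required.

It remains to check that $\gamma$ is wide. Suppose that a point of $\tilde\alpha$ and a point of $\gamma'\tilde\alpha$ are less than $10\rho$ apart, with $\gamma'\in\Gamma$. By the choice of $(s_1,s_2)$, it is impossible that one lies on an $\omega$-side and the other on an $\omega'$-side. So either each is within $10\rho$ of an $\omega$-side of its own curve, or each is within $10\rho$ of an $\omega'$-side. This gives two lifts of $\omega$, or two lifts of $\omega'$, that are less than $30\rho$ apart. They must coincide, and so $\gamma'\in\langle\gamma\rangle$. The translates of the axis by $\Gamma\setminus\langle\gamma\rangle$ are thus at distance at least $10\rho-C>2\rho$ from it. Hence $\gamma\in\mathcal W$.

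\emph{Step 4: multiplicities.} Fix $\gamma$. Specify, up to a bounded error, the times $s_i,s_i'$ and the positions of the four corners along the axis. There are at most $CL^8$ choices. The endpoints of the lift of $\omega$ are then lifts of points of $\mathcal N$, within distances $s_1+C$ and $L-s_2+C$ of two known points. This leaves at most $Ce^{L-(s_2-s_1)}$ choices for $\omega$, and similarly $Ce^{L-|s_2'-s_1'|}$ for $\omega'$. By \eqref{eq:len}, at most $CL^8e^{20\rho}e^{2L-\ell(\gamma)}$ pairs produce $\gamma$. Therefore
\[
\sum_{\gamma\in\mathcal W}e^{-\ell(\gamma)}\ge c\,\delta^2L^{-8}e^{-20\rho}=c\,\delta^{458}.\qedhere
\]
\end{proof}

\subsection{The switching argument}
We first check that a single twist has little effect on the quantities of interest.

\begin{lemma}\label{lem:stable}
Twisting along a wide geodesic changes each of $|X^-(300\rho)|$ and $\Theta(X,\eps)$ by at most $\delta^{-7000}$.
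\end{lemma}

\begin{proof}
Membership of $X^-(300\rho)$ can change only within distance $300\rho$ of $\gamma$. This region has area at most $CLe^{300\rho}=C\delta^{-6602}$.

The points within distance $11$ of $\gamma$ contribute at most $KL$ to $\Theta$. For any other point $x$, put $B=B(x,1)$, $\theta=\vartheta(d(\cdot,\gamma))$ and $\mathcal C=\{|t|\le3\}$. Applying $P$ to $\theta G'\one_B$ shows that
\[
\one_B(G'-G)\one_B=\one_BG\cl(d\theta)G'\one_B .
\]
The norm of this operator is at most $C\|\one_BG\one_{\mathcal C}\|_{HS}\|\one_{\mathcal C}G'\one_B\|_{HS}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:ward}(a), its integral over $x$ is at most $K|\mathcal C|\le KL$.
\end{proof}

From now on, $\PP$ and $\EE$ refer to a pair $(X,\eps)$, where $X$ has law $\PP_{g,k}$ and $\eps$ is a uniform nontrivial spin structure on $X$.

\begin{proposition}\label{prop:prob}
We have
\[
\PP\big(|X^-(300\rho)|\le\tfrac12\delta^4|X|\ \text{ and }\ \Theta(X,\eps)\ge2\delta^{1/3}|X|\big)\le\exp(-\delta^{7005}|X|).
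\]
\end{proposition}

\begin{proof}
Consider triples consisting of a point of Teichm\"uller space, a nontrivial spin structure and a simple closed curve $\gamma$. The map $(X,\eps,\gamma)\mapsto(X^\gamma,\eps,\gamma)$ is a bijection that commutes with the mapping class group. In Fenchel--Nielsen coordinates adapted to $\gamma$, it adds $\ell(\gamma)/2$ to one twist parameter. By Wolpert's formula \cite{Wolpert}, the Weil--Petersson volume is Lebesgue measure in these coordinates, so it is preserved. For every invariant function $\Phi\ge0$ we obtain
\begin{equation}\label{eq:inv}
\EE\sum_{\gamma\text{ simple}}\Phi(X^\gamma,\eps,\gamma)=\EE\sum_{\gamma\text{ simple}}\Phi(X,\eps,\gamma).
\end{equation}
For integers $j\ge0$, let $\mathcal Z_j$ be the event that
\[
|X^-(300\rho)|\le\tfrac12\delta^4|X|+j\delta^{-7000}\qquad\text{and}\qquad\Theta(X,\eps)\ge2\delta^{1/3}|X|-j\delta^{-7000}.
\]
Let $j\le\delta^{7005}|X|$ and $(X,\eps)\in\mathcal Z_j$. Then $X$ is regular and $\Theta>\delta^{1/3}|X|$. By Proposition \ref{prop:det}, the set $\mathcal B$ of non-separating vectors has measure at least $\delta$. Let $\mathcal W$ be given by Lemma \ref{lem:lower}, and let $\gamma\in\mathcal W$.

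At each of the $6\Lambda$ times at which $\gamma$ follows $\mathcal B$, one of the three non-exposure hypotheses of Lemma \ref{lem:twist} fails. The same hypothesis fails at $2\Lambda$ of these times, and the resulting exposed times are at least $2\sigma\ge\rho$ apart. So $\gamma\in\mathcal E(X,\eps)$ or $\gamma\in\mathcal E(X^\gamma,\eps)$. By Lemma \ref{lem:stable}, we also have $(X^\gamma,\eps)\in\mathcal Z_{j+1}$.

Set $\Phi(X,\eps,\gamma)=e^{-\ell(\gamma)}$ if $(X,\eps)\in\mathcal Z_{j+1}$ and $\gamma\in\mathcal E(X,\eps)$, and $\Phi=0$ otherwise. On $\mathcal Z_j$, Lemmas \ref{lem:lower} and \ref{lem:upper} give $\sum_\gamma\Phi(X^\gamma,\eps,\gamma)\ge\delta^{460}-\delta^{\Lambda/2}\ge\delta^{461}$. By \eqref{eq:inv} and Lemma \ref{lem:upper} again,
\[
\delta^{461}\,\PP(\mathcal Z_j)\le\EE\sum_\gamma\Phi(X,\eps,\gamma)\le\delta^{\Lambda/2}\,\PP(\mathcal Z_{j+1}).
\]
Hence $\PP(\mathcal Z_j)\le e^{-1}\PP(\mathcal Z_{j+1})$ for all $0\le j\le\delta^{7005}|X|$. Iterating gives the stated bound on $\PP(\mathcal Z_0)$.
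\end{proof}

\section{Estimates for the number of eigenvalues}

By \eqref{eq:R}, it suffices to bound $\mu_X(\mathcal I)-|X|\nu(\mathcal I)$ for closed intervals $\mathcal I\subset[-b,b]$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $X\in\mathcal A_{g,k}$, add the two bounds of Lemma \ref{lem:thin} with $T=\frac18\log Q$. The probability estimate is Proposition \ref{prop:thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By increasing $C$, we may assume that $\Lambda$ is a large integer and that $Q\ge\delta^{-10^5}$. Every $X\in\mathcal A_{g,k}$ then satisfies $|X^-(300\rho)|\le\frac12\delta^4|X|$.

By the resolvent identity, $\Theta$ is a $2\Lambda^2|X|$-Lipschitz function of $\lambda=\operatorname{Re}z$. Apply Proposition \ref{prop:prob} to a $\delta$-net of values $\lambda\in[-2\Lambda,2\Lambda]$. Since $\delta^{7006}g\ge g^{0.9}$, the probability that $X\in\mathcal A_{g,k}$ and that the bound
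\begin{equation}\label{eq:theta}
\Theta(X,\eps)\le3\delta^{1/3}|X|\qquad\text{for all }|\lambda|\le2\Lambda
\end{equation}
fails is at most $\exp(-2\delta^{7006}g)$. By Markov's inequality, we may remove from $\mathcal A_{g,k}$ a set of probability at most $\exp(-g^{0.9})$ so that, on each remaining surface, \eqref{eq:theta} fails for a proportion at most $\exp(-\delta^{7006}g)$ of the spin structures. This proportion has the form $\exp(-g\Lambda^{-C})$.

Now assume that $X\in\mathcal A_{g,k}$ and that \eqref{eq:theta} holds. Let $b\le\Lambda$, and let $h$ be one of the functions $h_\pm$ of Lemma \ref{lem:test} with $T=\Lambda$. Put $h_j(\zeta)=\zeta^jh(\zeta)$ and $E=X\setminus X^-(10)$. For $x\in E$ and $B=B(x,1)$, every smooth spinor satisfies $|u(x)|\le C\sum_{j\le2}\|D^ju\|_{L^2(B)}$. Applying this in both variables to the kernel of $h(D)-h(D_0)$ gives
\[
|\mu_x(h)-\nu(h)|\le C\sum_{j=0}^4\big\|\one_B\big(h_j(D)-h_j(D_0)\big)\one_B\big\|.
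\]
We apply Cauchy's formula on the lines $\im\zeta=\pm\eta$, noting that the resolvents at conjugate points are adjoint. With $G$ and $G_0$ evaluated at $\lambda+i\eta$, the $j$-th norm is at most
\[
\frac1{2\pi}\int_\RR\big(|h_j(\lambda+i\eta)|+|h_j(\lambda-i\eta)|\big)\,\big\|\one_B(G-G_0)\one_B\big\|\,d\lambda .
\]
Integrate over $x\in E$. By \eqref{eq:theta}, the range $|\lambda|\le2\Lambda$ contributes at most $K\delta^{1/3}|X|\le|X|/\Lambda$. For $|\lambda|>2\Lambda$ the operator norm is at most $2\Lambda$, and $|h_j(\lambda\pm i\eta)|\le C|\lambda|^{-3}$ by Lemma \ref{lem:test}. This range contributes at most $C|X|/\Lambda$. Thus
\[
\big|\mu_E(h_\pm)-|E|\nu(h_\pm)\big|\le C|X|/\Lambda .
\]
Since $h_-\le\one_{\mathcal I}\le h_+$, we deduce that $|\mu_E(\mathcal I)-|E|\nu(\mathcal I)|\le C(b+1)|X|/\Lambda$. By Lemma \ref{lem:thin}, the set $X^-(10)$ contributes an error at most $C(b+1)Q^{-1/4}|X|$, and $Q^{-1/4}\le1/\Lambda$.
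\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusps}]
Fix an even $h$ with $\check h\in C_c^\infty(-1,1)$ and $\check h(0)=1$, and put $h_s(\lambda)=s\,h(s\lambda)$. If $s<1$ is smaller than the systole of $X$, then no geodesic contributes to \eqref{eq:trace}. Integration by parts and \eqref{eq:R} give
\[
2k\log2=\big|\mu_X(h_s)-|X|\nu(h_s)\big|=4|X|\,\Big|\int_0^\infty h_s'(b)\,R(X,\eps,0,b)\,db\Big| .
\]
The claim follows because $\int_0^\infty|h_s'(b)|(b+1)\,db\le C$ uniformly for $s<1$.
\end{proof}

\end{document}
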